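\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ov}{\overline}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Chip-firing with delays and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sandpile group $\Pic^0(G)$ of a finite graph $G$ has as many elements as $G$ has spanning trees. Burning algorithms match the two sets in a way that depends on a basepoint and computes the Tutte polynomial $T_G(1,y)$. Geometric bijections, which include the ones underlying rotor-routing on planar graphs, need no basepoint. We show that both arise from one formula. Every generic assignment of real delays to the directed edges of $G$ gives a bijection between spanning trees and $\Pic^0(G)$, together with a basepoint-independent analogue of $T_G(1,y)$. We prove that the divisor classes attached to the individual trees are independent of the basepoint if and only if no cycle of $G$ resonates with the delays, and that the bijection is then geometric.
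\end{abstract}

\section{Introduction}
The sandpile group $\Pic^0(G)$ of a connected graph $G$ appears both as the group of recurrent states of the abelian sandpile and as a discrete Jacobian. By the Matrix--Tree Theorem, its order is the number of spanning trees of $G$. Each of the two viewpoints has produced its own bijective explanation of this fact.

On the sandpile side, one lights a fire at a basepoint and records the edges along which it spreads \cite{dhar,MD}. The spanning trees are then labelled by divisors of various degrees. A theorem of Merino \cite{merino} says that the number of divisors of each degree can be read from the Tutte polynomial, so this number does not depend on the basepoint, although the labels do. On the Jacobian side, An, Baker, Kuperberg, and Shokrieh \cite{ABKS} tiled the tropical Jacobian by parallelotopes indexed by spanning trees. This leads to the \emph{geometric bijections} studied in \cite{yuen,BBY}, in which all the labels have the same degree and no basepoint is used.

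Rotor-routing \cite{rotor} is defined using a basepoint. Chan, Church, and Grochow \cite{CCG} proved that the resulting action of $\Pic^0(G)$ on spanning trees is independent of that basepoint exactly when $G$ is a planar ribbon graph. Results of Baker and Wang \cite{BW} and Yuen \cite{yuen} later showed that in this case the action comes from a geometric bijection. So a construction from the sandpile side, once it loses its basepoint, turns out to belong to the Jacobian side. One would like to know whether this is part of a general pattern.

\begin{question}\label{q:intro}
Do the burning bijections and the geometric bijections belong to a single family? If so, what in that family depends on the basepoint?
\end{question}

We answer Question~\ref{q:intro} by allowing chips to spend time in transit. Give each directed edge $e$, from its tail $e^-$ to its head $e^+$, a real \emph{delay} $d_e$. Delays may have any size and either sign, and the delays of $e$ and of its reverse $\ov e$ are unrelated. We call $d$ \emph{generic} if no nonempty signed sum of the delays of distinct directed edges is an integer. For a spanning tree $T$ and a basepoint $r$, let $t_{T,r}(x)$ be the total delay along the path in $T$ from $r$ to $x$, and define the divisor
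\begin{equation}\label{eq:label}
D_{T,r}=\sum_e\big\lceil\, t_{T,r}(e^-)+d_e-t_{T,r}(e^+)\,\big\rceil\; e^+,
\end{equation}
where the sum is over all directed edges. For a directed cycle $C$, write $d(C)$ for its total delay. We say that $C$ is \emph{resonant} if
\begin{equation}\label{eq:resonant}
\ceil{d(C)}+\ceil{d(\ov C)}\;\le\;\sum_{e\in C}\ceil{d_e+d_{\ov e}}.
\end{equation}
Writing $\T(G)$ for the set of spanning trees, our main theorem is the following.

\begin{theorem}\label{theorem:main}
Let $G$ be a connected graph with generic delays $d$.
\begin{enumerate}[(a)]
\item For every basepoint $r$, the map $T\mapsto[D_{T,r}-(\deg D_{T,r})\,r]$ is a bijection from $\T(G)$ to $\Pic^0(G)$.
\item For every integer $k$, the number of spanning trees $T$ with $\deg D_{T,r}=k$ is independent of $r$.
\item The class $[D_{T,r}]$ is independent of $r$ for every $T$ if and only if no cycle of $G$ is resonant. In that case the bijection is a translate of a geometric bijection.
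\end{enumerate}
\end{theorem}

Small delays of constant sign give burning bijections, and delays with $d_{\ov e}$ just below $-d_e$ give the geometric ones. Parts (a) and (b) say that bijectivity and the basepoint-independence in Merino's theorem hold on the whole space of generic delays, far from both of these special regions. Part (c) says that the geometric bijections are the only members of this family whose labels are free of the basepoint. In Corollary~\ref{corollary:planar} we use the family to characterize planar ribbon graphs.

The proof has three ingredients. The first is a minimum principle for periodic firing schedules, Lemma~\ref{lemma:minimum}, which shows that $t_{T,r}$ is the earliest schedule that the chips of $D_{T,r}$ can sustain. The second is the set of all divisor classes that sustain some schedule. This set is defined without a basepoint, and Proposition~\ref{prop:boundary} identifies the classes $[D_{T,r}]$ with its boundary in the direction of $r$. The third is a rigidity property of schedules that use as few chips as possible, Lemma~\ref{lemma:rigid}. Applied to one well-chosen spanning tree, it yields the necessity in (c).

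Several of these ideas have precedents. The minimum principle adapts the usual proof that reduced divisors are unique \cite{BN}. Periodic schedules on graphs are familiar from the theory of parallel computation \cite{reiter,BG}. Hopkins and Perkinson \cite{HP} label the regions of a hyperplane arrangement, with one parameter for each directed edge, by parking functions; our setting is a periodic relative of theirs. Proposition~\ref{prop:tutte} counts components of subsets of a torus, as does Moci's Tutte polynomial for toric arrangements \cite{moci}.

The scope of the result is limited in two ways. It is a structure theorem, and it does not settle any of the long-standing conjectures about divisors on graphs. Also, part (c) concerns the labels themselves. The induced action of $\Pic^0(G)$ can be independent of $r$ even when the labels are not, and we do not classify the delays for which that happens.

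\section{Definitions and notation}
All graphs are finite and connected, and may have parallel edges but no loops. We write $V$ and $E$ for the sets of vertices and edges of $G$, and $g=|E|-|V|+1$ for its genus. Each edge gives two directed edges $e$ and $\ov e$. A \emph{cycle} is directed and repeats no vertex and no edge; two parallel edges form a cycle, but $e$ and $\ov e$ do not. If the edge underlying $e$ is not in the spanning tree $T$, then $C_e(T)$ is the unique cycle in $T\cup e$, directed along $e$.

\para{The sandpile group} A \emph{divisor} is a formal sum $D=\sum_{x\in V}D(x)\,x$ with integer coefficients, and its degree is $\sum_xD(x)$. Divisors form a group $\Div(G)$, which we order coefficientwise. The Laplacian of a function $f\colon V\to\Z$ is the divisor
\[\Delta f=\sum_e\big(f(e^+)-f(e^-)\big)\,e^+.\]
The quotient of $\Div(G)$ by the image of $\Delta$ is $\Pic(G)$, and $[D]$ denotes the class of $D$. The classes of degree $k$ form the set $\Pic^k(G)$. We will use the Matrix--Tree Theorem in the form $|\Pic^0(G)|=|\T(G)|$.

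A bijection from $\T(G)$ to some $\Pic^k(G)$ induces a free and transitive action of $\Pic^0(G)$ on $\T(G)$. Two such bijections induce the same action exactly when one is a translate of the other.

\para{Schedules} Fix generic delays $d$. A \emph{schedule} is a function $t\colon V\to\R$. For a directed edge $e$ we set
\[\lambda_e(t)=t(e^-)+d_e-t(e^+),\qquad\text{and we define}\qquad D(t)=\sum_e\ceil{\lambda_e(t)}\,e^+.\]
Thus $D_{T,r}=D(t_{T,r})$. To interpret this, let each vertex $x$ fire at the times $t(x)+n$ for $n\in\Z$, and let a chip take time $d_e$ to cross $e$. When $e^+$ fires, the deliveries along $e$ are running $\ceil{\lambda_e(t)}$ rounds behind. So $D(t)$ records the stock of chips that each vertex needs in order to keep to the schedule.

Adding a real constant to $t$ does not change $D(t)$. For an integer-valued function $f$ we have
\begin{equation}\label{eq:shift}
D(t+f)=D(t)-\Delta f.
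\end{equation}

\para{Tight and synchronized edges} The \emph{wait} on $e$ is
\[\gamma_e(t)=\ceil{\lambda_e(t)}-\lambda_e(t)\in[0,1).\]
It depends only on $t$ modulo $\Z^V$. We call $e$ \emph{tight} if $\gamma_e(t)=0$. The tight directed edges of $t_{T,r}$ are exactly the edges of $T$ directed away from $r$. Indeed, these have $\lambda_e=0$, while for any other $e$ the number $\lambda_e(t_{T,r})$ is a nonempty signed sum of delays of distinct directed edges.

The \emph{width} of an edge is
\[w_e=w_{\ov e}=\ceil{d_e+d_{\ov e}}-(d_e+d_{\ov e}).\]
By genericity the widths lie in $(0,1)$, and different edges have different widths. Since $\lambda_e+\lambda_{\ov e}=d_e+d_{\ov e}$, the sum $\gamma_e(t)+\gamma_{\ov e}(t)$ is either $w_e$ or $w_e+1$. In the first case we say that $t$ \emph{synchronizes} the edge. This happens exactly when $\gamma_e(t)\le w_e$, so an edge that is tight in either direction is synchronized. Summing over all edges gives
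\begin{equation}\label{eq:degree}
\deg D(t)=\kappa+\#\{\text{edges not synchronized by }t\},\qquad
\kappa=\sum_{\{e,\ov e\}\in E}\ceil{d_e+d_{\ov e}}.
\end{equation}

\para{Geometric bijections} A real function $a$ on directed edges is \emph{antisymmetric} if $a_{\ov e}=-a_e$. We call it \emph{regular} if moreover $a(C)\notin\Z$ for every cycle $C$. For regular $a$ define
\begin{equation}\label{eq:geometric}
B_a(T)=\sum_{\{e,\ov e\}\notin T}\Big(\ceil{a(C_e(T))}\,e^++\ceil{-a(C_e(T))}\,e^-\Big),
\end{equation}
a divisor of degree $g$. When $a$ is small, $B_a(T)$ is obtained by directing each edge outside $T$ so that its cycle has positive weight and putting one chip on its head. These are the geometric bijections of \cite{yuen}. A general $a$ amounts to shifting the tiling of \cite{ABKS} by a vector that need not be small, and we use the name \emph{geometric bijection} for all the maps $T\mapsto[B_a(T)]$. That they are bijections onto $\Pic^g(G)$ will also follow from our results.

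\section{Schedules and spanning trees}\label{sec:schedules}
Everything in this section rests on the following comparison between the schedule of a tree and an arbitrary schedule.

\begin{lemma}[\textbf{Minimum principle}]\label{lemma:minimum}
Let $t$ be a schedule with $D(t)(x)\le D_{T,r}(x)$ for all $x\ne r$. Then $t-t_{T,r}$ attains its minimum at $r$, and $D(t)(r)\ge D_{T,r}(r)$.
\end{lemma}
\begin{proof}
Let $M$ be the set of vertices where $t-t_{T,r}$ is smallest. If $x\in M$, then
\begin{equation}\label{eq:compare}
\lambda_e(t)\ge\lambda_e(t_{T,r})\qquad\text{for every $e$ with }e^+=x,
\end{equation}
with equality exactly when $e^-\in M$.

Suppose that $x\in M$ and $x\ne r$. Taking ceilings in \eqref{eq:compare} and using the hypothesis at $x$, we find that $\ceil{\lambda_e(t)}=\ceil{\lambda_e(t_{T,r})}$ for every $e$ entering $x$. Let $e$ be the edge of $T$ that enters $x$ from its parent. Then $\lambda_e(t_{T,r})=0$, so $\lambda_e(t)$ is nonnegative and has ceiling $0$. Hence $\lambda_e(t)=0$, and the parent of $x$ lies in $M$.

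Following parents, we conclude that $r\in M$. The last assertion follows by taking ceilings in \eqref{eq:compare} with $x=r$ and summing.
\end{proof}

\begin{proposition}\label{prop:bijection}
Fix $r$. Every class in $\Pic(G)$ equals $[D_{T,r}+jr]$ for a unique spanning tree $T$ and a unique integer $j$.
\end{proposition}
\begin{proof}
Suppose that $D_{T',r}-D_{T,r}=\Delta f+jr$. We may take $f(r)=0$. By \eqref{eq:shift}, the divisor $D(t_{T',r}+f)$ agrees with $D_{T,r}$ away from $r$. Lemma~\ref{lemma:minimum} then gives $t_{T',r}+f\ge t_{T,r}$, since both sides vanish at $r$. Exchanging the roles of the two trees gives $t_{T,r}-f\ge t_{T',r}$. So $t_{T,r}$ and $t_{T',r}$ agree modulo $\Z^V$. They therefore have the same tight edges, and $T=T'$.

This shows that $T\mapsto[D_{T,r}]$ is injective as a map to $\Pic(G)/\Z[r]$. That quotient is isomorphic to $\Pic^0(G)$ and so has $|\T(G)|$ elements; thus the map is bijective. The integer $j$ is determined by the degree.
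\end{proof}

We can now describe the classes $[D_{T,r}]$ in terms of an object that involves no basepoint.

\begin{definition}
A class in $\Pic(G)$ is \emph{sustainable} if it contains a divisor $D$ with $D\ge D(t)$ for some schedule $t$. We write $\U$ for the set of sustainable classes.
\end{definition}
\noindent By \eqref{eq:shift}, if one divisor in a class has this property then all of them do.

\begin{proposition}\label{prop:boundary}
The class $[D_{T,r}+jr]$ is sustainable if and only if $j\ge0$. Consequently
\[\{[D_{T,r}]\mid T\in\T(G)\}=\{c\in\U\mid c-[r]\notin\U\}.\]
\end{proposition}
\begin{proof}
If $j\ge0$, use the schedule $t_{T,r}$. Conversely, if $D(t)\le D_{T,r}+jr$, then Lemma~\ref{lemma:minimum} gives $D_{T,r}(r)\le D(t)(r)\le D_{T,r}(r)+j$. The displayed equality now follows from Proposition~\ref{prop:bijection}.
\end{proof}

\para{A Tutte polynomial with delays} Let $s(T,r)$ be the number of edges outside $T$ that $t_{T,r}$ synchronizes. This plays the role of external activity, and by \eqref{eq:degree} we have
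\[\deg D_{T,r}=\kappa+g-s(T,r).\]
For a connected spanning subgraph $A\subseteq E$, let $N(A)$ be the number of connected components of the set of $t\in(\R/\Z)^V$ that synchronize every edge of $A$.

\begin{proposition}\label{prop:tutte}
For every basepoint $r$,
\[\sum_{T\in\T(G)}y^{s(T,r)}=\sum_AN(A)\,(y-1)^{|A|-|V|+1},\]
where $A$ ranges over the connected spanning subgraphs of $G$.
\end{proposition}
\begin{proof}
Adding a constant to $t$ does not affect synchronization, so we may normalize $t(r)=0$. Sort the real schedules that synchronize $A$ according to the integers $k_e=\ceil{\lambda_e(t)}$, for $e$ a directed edge of $A$. These satisfy $k_e+k_{\ov e}=\ceil{d_e+d_{\ov e}}$, and the schedules with a given $k$ form the set
\[\Pi_k=\{t\mid t(r)=0,\ \lambda_e(t)\le k_e\text{ for every directed edge $e$ of }A\}.\]
Because $A$ is connected, $\Pi_k$ is a compact convex polytope. Because the widths are less than $1$, distinct polytopes are separated by a fixed positive distance. Hence $N(A)$ is the number of nonempty $\Pi_k$ up to integer translation.

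A nonempty $\Pi_k$ is closed under pointwise minimum, so it has a least element $t$. Every vertex can be reached from $r$ along directed edges of $A$ that are tight for $t$, since otherwise we could lower $t$ slightly on the unreachable vertices. So $t\equiv t_{T,r}$ modulo $\Z^V$ for some spanning tree $T\subseteq A$, and $T$ is determined by the tight edges of $t$. Conversely, suppose that $T\subseteq A$ and that $t_{T,r}$ synchronizes $A$. Adding the defining inequalities along paths of $T$ shows that $t_{T,r}$ is the least element of its polytope.

Therefore $N(A)$ counts the trees $T\subseteq A$ for which $t_{T,r}$ synchronizes $A$. A fixed tree $T$ is counted once for each subset of its $s(T,r)$ additional synchronized edges, and the formula follows from the binomial theorem.
\end{proof}

\para{Burning} Suppose that $-1/|V|<d_e<0$ for all $e$. Each $\lambda_e(t_{T,r})$ is a signed sum of at most $|V|$ delays, so every ceiling in \eqref{eq:label} is $0$ or $1$. Also $t_{T,r}$ decreases along $T$ away from $r$, so $D_{T,r}(r)=0$.

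Given a nonempty set $S\subseteq V\setminus\{r\}$, choose $x\in S$ maximizing $t_{T,r}$. The edges entering $x$ from $S$ contribute nothing to $D_{T,r}(x)$, and neither does the edge from the parent of $x$, which lies outside $S$. So $D_{T,r}(x)$ is less than the number of edges joining $x$ to $V\setminus S$. This says that $D_{T,r}$ is \emph{$r$-reduced}, or superstable. Our bijection is Dhar's burning algorithm for a fire that takes time $|d_e|$ to cross $e$: a vertex $x$ ignites when the fire has reached it along $D_{T,r}(x)+1$ edges, and the last of these edges is put into $T$.

For these delays $N(A)=1$ for every $A$. Indeed, $\Pi_0$ contains $t=0$; and if $\Pi_k$ is nonempty, then $k$ sums to $0$ around every cycle, so $\Pi_k$ is an integer translate of $\Pi_0$. The right side of Proposition~\ref{prop:tutte} is then $T_G(1,y)$, and we recover Merino's theorem.

For any generic $d$, replacing $d$ by $-d$ negates each $\lambda_e(t_{T,r})$. Exactly one tight edge enters each $x\neq r$, and none enters $r$. So this replacement turns $D_{T,r}$ into
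\begin{equation}\label{eq:dual}
r+\sum_{x\in V}(\deg x-1)\,x-D_{T,r}.
\end{equation}
In particular, small positive delays give the recurrent sandpile configurations.

\section{Resonance and basepoint-independence}\label{sec:basepoint}

\para{Resonant cycles} We first explain the inequality \eqref{eq:resonant}. Write $w(C)$ for the total width of a cycle $C$.

\begin{lemma}\label{lemma:resonant}
For a cycle $C$ the following are equivalent:
\begin{enumerate}
\item $C$ is resonant;
\item the interval $[d(C),\,d(C)+w(C)]$ contains an integer;
\item some schedule synchronizes every edge of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The right endpoint of the interval is $\sum_{e\in C}\ceil{d_e+d_{\ov e}}-d(\ov C)$. The interval contains an integer exactly when $\ceil{d(C)}$ is at most the floor of this number, and that is \eqref{eq:resonant}.

As $t$ varies, the waits $\gamma_e(t)$ for $e\in C$ take all values in $[0,1)$, subject only to the condition $d(C)+\sum_{e\in C}\gamma_e(t)\in\Z$. We can arrange $\gamma_e(t)\le w_e$ for all $e\in C$ exactly when (2) holds.
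\end{proof}

\begin{proposition}\label{prop:geometric}
If no cycle is resonant, then there are a regular antisymmetric function $a$ and a divisor $D_0$ such that $[D_{T,r}]=[B_a(T)+D_0]$ for all $T$ and $r$.
\end{proposition}
\begin{proof}
Suppose that we add integers $m_e$ to the delays. This changes $t_{T,r}$ by an integer-valued function, so by \eqref{eq:shift} it translates every class $[D_{T,r}]$ by $[\sum_em_ee^+]$. It preserves genericity, widths, and resonance. We may therefore assume that $d_e+d_{\ov e}=-w_e$ for every $e$.

Now $a_e=d_e+w_e/2$ is antisymmetric. The interval in Lemma~\ref{lemma:resonant} has center $a(C)$ and radius $w(C)/2$, and by assumption it contains no integer. In particular $a$ is regular.

An edge of $T$ contributes nothing to $D_{T,r}$, since the values of $\lambda$ on its two directions are $0$ and $-w_e$. If $e$ is outside $T$ and $C=C_e(T)$, then
\[\lambda_e(t_{T,r})=a(C)+\sum_{e'\in C}\pm\frac{w_{e'}}2,\]
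with signs that depend on $r$. Whatever the signs, this number lies in the interval above, so its ceiling is $\ceil{a(C)}$. Thus $D_{T,r}=B_a(T)$.
\end{proof}

Every regular $a$ arises in this way. Take $d_e=a_e-\delta_e$ with the $\delta_e$ small, positive, and chosen so that $d$ is generic; then $D_{T,r}=B_a(T)$ for all $T$ and $r$. By Proposition~\ref{prop:bijection}, the map $T\mapsto[B_a(T)]$ is a bijection onto $\Pic^g(G)$.

\para{Rigidity} For the converse of Proposition~\ref{prop:geometric} we must compare the schedules of one tree at two different basepoints. Knowing that their divisors agree tells us only about sums of ceilings at each vertex. The next lemma recovers the individual ceilings when there are no chips to spare.

\begin{lemma}\label{lemma:rigid}
Suppose that $D(t)=D(t')$, and that no sustainable class has degree less than $\deg D(t)$. Then $\ceil{\lambda_e(t)}=\ceil{\lambda_e(t')}$ for every directed edge $e$.
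\end{lemma}
\begin{proof}
For $c\in\R$ let $t_c=\min(t,\,t'+c)$. If $t_c(x)=t(x)$, then $\lambda_e(t_c)\le\lambda_e(t)$ for every $e$ entering $x$. Otherwise $\lambda_e(t_c)\le\lambda_e(t')$ for every such $e$. Hence $D(t_c)\le D(t)$, and the hypothesis on degrees forces equality.

Each function $c\mapsto\ceil{\lambda_e(t_c)}$ is lower semicontinuous, and we have just seen that their sum is constant. So each of them is also upper semicontinuous. Being continuous and integer-valued, each is constant. Since $t_c=t$ for large $c$ and $t_c=t'+c$ for very negative $c$, the lemma follows.
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Part (a) is Proposition~\ref{prop:bijection}. By Propositions~\ref{prop:bijection} and~\ref{prop:boundary}, the number of trees with $\deg D_{T,r}\le k$ equals the number of sustainable classes of degree $k$. This does not involve $r$, which proves (b); Proposition~\ref{prop:tutte} gives the counts explicitly. It remains to prove (c).

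($\Leftarrow$) This is Proposition~\ref{prop:geometric}, which also gives the last sentence of (c).

($\Rightarrow$) Assume that $[D_{T,r}]$ is independent of $r$ for every $T$, and let $M$ be the set of these classes. We first show that they all have the same degree. By Proposition~\ref{prop:boundary},
\[M=\{c\in\U\mid c-[x]\notin\U\}\qquad\text{for every vertex }x.\]
Let $c\in M$, and let $x$ and $y$ be vertices. The class $c+[x]$ is sustainable, and it is not in $M$ because $c\in\U$. Hence $c+[x]-[y]\in\U$. Subtracting $[x]$ from this class leaves $c-[y]\notin\U$, so $c+[x]-[y]\in M$. Thus $M$ is invariant under $\Pic^0(G)$. As $|M|=|\Pic^0(G)|$, we get $M=\Pic^k(G)$ for some $k$. By Propositions~\ref{prop:bijection} and~\ref{prop:boundary}, $k$ is the least degree of a sustainable class.

Next we compute $k$. Let $T$ be the spanning tree of largest total width. For any two vertices $u$ and $v$, our assumption and \eqref{eq:shift} provide an integer-valued $f$ such that $t=t_{T,u}$ and $t'=t_{T,v}+f$ satisfy $D(t)=D(t')$. By Lemma~\ref{lemma:rigid}, $t$ and $t'$ have the same ceilings on all directed edges. In particular, the set of edges synchronized by $t_{T,r}$ does not depend on $r$.

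Let $e_0$ be a directed edge outside $T$, and apply this with $u=e_0^+$ and $v=e_0^-$. Let $e_1,\dots,e_\ell$ be the path in $T$ from $u$ to $v$, so that $e_0,\dots,e_\ell$ is a cycle $C$. For both $t$ and $t'$, the total wait around $C$ is $\sum_i\ceil{\lambda_{e_i}}-d(C)$, so the two totals agree. For $i\ge1$ the edge $e_i$ is tight for $t$, and its reverse is tight for $t'$. Thus $\gamma_{e_i}(t)=0$ and $\gamma_{e_i}(t')=w_{e_i}$. It follows that
\[\gamma_{e_0}(t)=\gamma_{e_0}(t')+w_{e_1}+\dots+w_{e_\ell}\;\ge\; w_{e_1}\;>\;w_{e_0},\]
where the last inequality holds because exchanging $e_1$ for $e_0$ cannot increase the width of $T$, and widths are distinct. So none of the $g$ edges outside $T$ is synchronized, and \eqref{eq:degree} gives $k=\kappa+g$.

Finally, suppose that some cycle $C$ is resonant. By Lemma~\ref{lemma:resonant} we can choose a schedule on the vertices of $C$ that synchronizes all of its edges. Extend it to the remaining vertices one at a time, making an edge from a previously treated vertex tight at each step. The resulting schedule $t$ synchronizes at least $|V|$ edges. Then $[D(t)]$ is a sustainable class of degree at most $\kappa+g-1<k$, a contradiction.
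\end{proof}

If $d$ has no resonant cycle, then \eqref{eq:dual} shows that the labels for $-d$ change by the same class $[s-r]$ for every tree when the basepoint moves from $r$ to $s$. The induced action is then independent of the basepoint, although the labels in general are not. This is the distinction mentioned in the introduction.

\para{Ribbon graphs} We close by locating planarity in this picture. A ribbon graph is cellularly embedded in a closed oriented surface, and it is planar if that surface is a sphere. Call an antisymmetric function $a$ \emph{polarized} if the faces $F$ can be given positive areas $\alpha_F$ with
\[\sum_F\alpha_F=1\qquad\text{and}\qquad a(\partial F)\equiv\alpha_F\pmod 1.\]
The face sums $a(\partial F)$ are arbitrary apart from adding up to $0$, so the polarized functions form a nonempty open set. This set depends only on the ribbon structure.

\begin{corollary}\label{corollary:planar}
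Let $G$ be a $2$-connected ribbon graph. The bijections $[B_a]$, for $a$ regular and polarized, all induce the same action of $\Pic^0(G)$ on $\T(G)$ if and only if $G$ is planar.
\end{corollary}
\begin{proof}
Suppose that $G$ is planar, and fix an outer face. The boundaries of the other faces form a basis of the lattice of integral cycles. Given a polarized $a$, choose an antisymmetric $a'$ with $a'(\partial F)=\alpha_F$ for every bounded face $F$. Then $a-a'$ has integer sums on cycles, so it has the same cycle sums as some integer-valued antisymmetric $m$. We get
\[B_a(T)-B_{a'}(T)=\sum_{\{e,\ov e\}\notin T}m(C_e(T))\,(e^+-e^-).\]
The right side is equivalent to $\sum_{\{e,\ov e\}\in E}m_e(e^+-e^-)$, as one sees by subtracting from $m$ the gradient that agrees with it on $T$. So $[B_a]$ is a translate of $[B_{a'}]$. For every cycle $C$, the number $a'(C)$ is the signed area enclosed by $C$. It lies in $(0,1)$ or in $(-1,0)$ according to the direction in which $C$ winds. Hence $B_{a'}$ does not depend on the areas.

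Now suppose that $G$ is not planar. Some cycle $C$ is nontrivial in the homology of the surface, so there is an antisymmetric $z$ that vanishes on all face boundaries and has $z(C)=1$. Adding multiples of $z$ preserves polarization. We can therefore find a polarized $a$ with $a(C)\in\Z$. By openness we may assume that $C$ and $\ov C$ are the only cycles with integer sums.

Compare the bijections at two nearby points on opposite sides of this hyperplane. If $C=C_e(T)$ for some $e$, then the label of $T$ changes by $\pm[e^+-e^-]$, which is nonzero because $e$ is not a bridge. All other trees keep their labels. Trees of the first kind clearly exist. Since $G$ is $2$-connected and is not itself a cycle, some path joins two distinct vertices of $C$ and is otherwise disjoint from $C$. Adding this path to $C$, deleting one edge from each of the two arcs of $C$ between its ends, and extending to a spanning tree gives a tree of the second kind. The two bijections are therefore not translates of each other.
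\end{proof}

In the planar case, $B_{a'}$ is the geometric bijection that directs every cycle the same way around its interior. Yuen \cite{yuen} showed that this is a Bernardi bijection, and Baker and Wang \cite{BW} showed that the Bernardi and rotor-routing actions agree on planar ribbon graphs. So, up to the convention for orienting the sphere, the common action in Corollary~\ref{corollary:planar} is the canonical action of \cite{CCG}.

\begin{thebibliography}{99}
\small
\bibitem{ABKS} Y. An, M. Baker, G. Kuperberg, and F. Shokrieh, Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem, \emph{Forum Math. Sigma} 2 (2014).
\bibitem{BBY} S. Backman, M. Baker, and C. H. Yuen, Geometric bijections for regular matroids, zonotopes, and Ehrhart theory, \emph{Forum Math. Sigma} 7 (2019).
\bibitem{BN} M. Baker and S. Norine, Riemann--Roch and Abel--Jacobi theory on a finite graph, \emph{Adv. Math.} 215 (2007).
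\bibitem{BW} M. Baker and Y. Wang, The Bernardi process and torsor structures on spanning trees, \emph{Int. Math. Res. Not.} (2018).
\bibitem{BG} V. C. Barbosa and E. Gafni, Concurrency in heavily loaded neighborhood-constrained systems, \emph{ACM Trans. Program. Lang. Syst.} 11 (1989).
\bibitem{CCG} M. Chan, T. Church, and J. A. Grochow, Rotor-routing and spanning trees on planar graphs, \emph{Int. Math. Res. Not.} (2015).
\bibitem{dhar} D. Dhar, Self-organized critical state of sandpile automaton models, \emph{Phys. Rev. Lett.} 64 (1990).
\bibitem{rotor} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp, and D. B. Wilson, Chip-firing and rotor-routing on directed graphs, in \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.
\bibitem{HP} S. Hopkins and D. Perkinson, Bigraphical arrangements, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{MD} S. N. Majumdar and D. Dhar, Equivalence between the Abelian sandpile model and the $q\to0$ limit of the Potts model, \emph{Physica A} 185 (1992).
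\bibitem{merino} C. Merino, Chip firing and the Tutte polynomial, \emph{Ann. Comb.} 1 (1997).
\bibitem{moci} L. Moci, A Tutte polynomial for toric arrangements, \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{reiter} R. Reiter, Scheduling parallel computations, \emph{J. ACM} 15 (1968).
\bibitem{yuen} C. H. Yuen, Geometric bijections between spanning trees and break divisors, \emph{J. Combin. Theory Ser. A} 152 (2017).
\end{thebibliography}

\end{document}
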